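\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\hb}{\bar h}
\newcommand{\lp}{\left(}
\newcommand{\rp}{\right)}
\renewcommand{\Re}{\operatorname{Re}}
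\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Spectral Determinacy from a Single Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we decide which of the three inputs of the spectral determinacy theorem for two-dimensional conformal field theories can be omitted.
The primaries of any one non-zero spin determine the light and the scalar primaries.
Conversely, the spectrum of a free boson theory can be deformed without changing its light primaries, its scalar primaries, its integrality or its modular invariance.
Among rational theories, the scalar primaries alone determine the spectrum up to parity.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{BCFMP}, Benjamin, Collier, Fitzpatrick, Maloney and Perlmutter ask how much of the spectrum of a two-dimensional conformal field theory is needed to recover the rest from modular invariance.
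To formulate the question, fix a central charge $c>1$ and set $\xi:=(c-1)/24$. The Virasoro characters are
\begin{equation*}
\chi_0(\tau):=\frac{(1-q)q^{-\xi}}{\eta(\tau)},\qquad \chi_h(\tau):=\frac{q^{h-\xi}}{\eta(\tau)}\quad(h>0),
\end{equation*}
where $\tau=u+iv\in\Hb$ and $q=e^{2\pi i\tau}$.
By a \emph{spectrum} we mean a function $n:[0,\infty)^2\to\Zb_{\ge0}$, supported on pairs with $h-\hb\in\Zb$ and satisfying $n(0,0)=1$, such that
\begin{equation*}
Z(\tau):=\sum_{h,\hb}n(h,\hb)\chi_h(\tau)\overline{\chi_{\hb}(\tau)}
\end{equation*}
converges absolutely on $\Hb$ and is invariant under $\Gamma:=\SL_2(\Zb)$.
The number $n(h,\hb)$ counts the \emph{primaries} of dimension $h+\hb$, spin $h-\hb$ and twist $2\min(h,\hb)$.
A primary is \emph{scalar} if its spin is $0$, and \emph{light} if its dimension is at most $(c-1)/12$.
\emph{Parity} exchanges $h$ and $\hb$, and two spectra agree \emph{up to parity} if they give the same sums $n(h,\hb)+n(\hb,h)$.

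It is shown in \cite[Section 4.4]{BCFMP} that the light primaries, the scalar primaries and the primaries of spin $\pm1$ together determine the spectrum, provided that the cuspidal spectrum of the Laplacian on $\Gamma\backslash\Hb$ is simple.
The authors suggest in their introduction that less data may suffice.
For continuous densities the spinning data are clearly needed, because a Maass cusp form has neither light nor scalar terms.
The difficulty is that a spectrum has to be discrete, with non-negative integral multiplicities.
Kaidi and Perlmutter \cite{KP21} constructed discrete, integral modular functions that decay at the cusp.
These can be added to $Z$ only if infinitely many positivity conditions hold, which led them to argue that, absent fine-tuning, even the light primaries alone determine an irrational spectrum.

Our first result shows that the spinning data cannot be omitted, even when one of the two spectra to be compared comes from an actual field theory.

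\begin{thm}\label{thm:deform-intro}
There is a parity invariant Narain theory, of central charge $261$, whose spectrum $n_0$ lies in a continuous family $(n_t)_{|t|\le t_0}$, $t_0>0$, of pairwise distinct parity invariant spectra.
All $n_t$ have the same scalar primaries and the same primaries of twist at most $(c-1)/12$. In particular, they have the same light primaries.
\end{thm}

Our second result shows that the other two inputs can both be omitted.
We call a spectrum \emph{rational} if $Z$ is a finite sum of products $\chi\overline\psi$, where $\chi,\psi$ are modular functions for a congruence subgroup that are holomorphic on $\Hb$.
By \cite{DLN15}, the spectra of rational conformal field theories have this property.

\begin{thm}\label{thm:det-intro}
Let $n,n'$ be spectra of the same central charge, with the same primaries of spin $j$ for one $j\in\Zb$.
\begin{enumerate}[\upshape(1)]
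\item If $j\ne0$, then $n$ and $n'$ have the same scalar primaries and the same primaries of twist less than $(c-1)/12$, hence the same light primaries.
If in addition no non-zero Maass cusp form for $\Gamma$ has vanishing $j$-th Fourier coefficient, then $n=n'$.
\item If $j=0$ and the light primaries agree, then all primaries of twist less than $(c-1)/12$ agree up to parity.
\item Suppose that $n$ and $n'$ are rational. If $j\neq0$, then $n=n'$. If $j=0$, then $n$ and $n'$ agree up to parity.
\end{enumerate}
\end{thm}

\begin{rmk}
For $j=1$, the hypothesis in the last sentence of (1) is the simplicity of the cuspidal spectrum. We do not remove it for irrational spectra. Everything else is unconditional.
We also do not claim that the spectra $n_t$ with $t\ne0$ come from field theories.
\end{rmk}

\begin{rmk}
The Poincar\'e series that we use go back to Maloney and Witten \cite{MW10} and to Keller and Maloney \cite{KM15}.
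Chang, Liu and Ma \cite{CLM26} and Hellerman and Xu \cite{HX26} recently turned their continuous densities into discrete spectra, and the use of a fixed point equation to cancel the continuous part appears in \cite{HX26}.
In these constructions the corrections also affect the heavy scalars. To keep all scalars fixed, we work with cuspidal projections.
Haehl, Marteau, Reeves and Rozali \cite{HMRR23} observed that, once the light primaries have been subtracted, one non-zero spin and its splitting into Eisenstein and cuspidal parts recover the other spins.
Kaidi and Perlmutter \cite{KP21} determine a rational spectrum from its primaries of twist less than $c/12$, in all spins.
\end{rmk}

In Section \ref{sec:prelim} we collect what we need about Eisenstein and Poincar\'e series.
Section \ref{sec:deform} shows that every sufficiently dense spectrum can be deformed (Theorem \ref{thm:deform}), and deduces Theorem \ref{thm:deform-intro}.
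Section \ref{sec:det} contains the proof of Theorem \ref{thm:det-intro}.

\section{Preliminaries}\label{sec:prelim}
In this section, we pass from spectra to modular functions and record their basic analytic properties. We write $\ebf(z):=e^{2\pi iz}$, and $\Gamma_\infty$ for the stabilizer of $\infty$ in $\Gamma$.

A \emph{discrete modular function} is a $\Gamma$-invariant, absolutely convergent series
\begin{equation}\label{eq:F}
F(\tau)=\sqrt v\sum_{\substack{a,b\ge-\xi\\ a-b\in\Zb}}m(a,b)\,\ebf(a\tau-b\overline\tau)
\end{equation}
with only finitely many terms $(a,b)$ in each bounded set.
The term $(a,b)$ has \emph{spin} $j=a-b$ and \emph{energy} $E=a+b$, so that $\ebf(a\tau-b\overline\tau)=\ebf(ju)e^{-2\pi vE}$.
We call it \emph{polar} if $\min(a,b)<0$, and \emph{mixed} if $ab<0$.
We write $F=\sqrt v\sum_jF_j(v)\ebf(ju)$.
The symmetrization $F(\tau)+F(-\overline\tau)$ is again a discrete modular function, with coefficients $m(a,b)+m(b,a)$.

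Two spectra $n,n'$ give the discrete modular function $F=\sqrt v|\eta|^2(Z-Z')$.

\begin{lemma}\label{lemma:coeff}
If $n,n'$ have the same primaries of spin $j$, then $F_j$ is a finite sum.
If they have the same light primaries, then $F$ has no terms with $E\le0$.
If $F$ has no polar terms, then $m(h-\xi,\hb-\xi)=(n-n')(h,\hb)$ for all $h,\hb$.
The same statements hold after symmetrizing $F$ and $n-n'$.
\end{lemma}

\begin{proof}
Because of the factor $1-q$ in $\chi_0$, the two sides of the last identity can differ only when $h=1$ or $\hb=1$.
The difference is then a combination of values of $n-n'$ at points of smaller dimension on the axes $h\hb=0$.
This gives the first two claims.
Since $(n-n')(0,0)=0$, the identity always holds on the axes, and the corresponding terms are polar. This gives the third.
\end{proof}

We use the spectral decomposition of $L^2(\Gamma\backslash\Hb)$ as in \cite{Iw02}.
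Let $\Ec_r$ be the Eisenstein series at $s=\frac12+ir$. The continuous part of $P\in L^2(\Gamma\backslash\Hb)$ is $\frac1{2\pi}\int_0^\infty\langle P,\Ec_r\rangle\Ec_r\,dr$.
For $j\ne0$, the $j$-th Fourier coefficient of $\Ec_r$ is
\begin{equation}\label{eq:Eis}
\frac{2d_r(j)}{\zeta^*(1+2ir)}\sqrt v\,K_{ir}(2\pi|j|v),\qquad d_r(j):=\sum_{kl=|j|}(k/l)^{ir}.
\end{equation}
Here $\zeta^*(s):=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ satisfies $|\zeta^*(1+2ir)|^2=|\zeta(1+2ir)|^2/\cosh\pi r$.
Let $\varphi$ run over an orthonormal basis of Maass cusp forms, with Fourier coefficients $\rho_\varphi(j)\sqrt vK_{ir_\varphi}(2\pi|j|v)$.
All $r_\varphi$ are positive, and $\sum_{r_\varphi\le T}|\rho_\varphi(j)|^2/\cosh\pi r_\varphi\ll_jT^2$ by \cite{Ku80}.
We will also need the formulas (see \cite[8.432.1, 6.611.3]{GR})
\begin{align}
K_{ir}(x)&=\int_0^\infty e^{-x\cosh\nu}\cos(r\nu)\,d\nu,\label{eq:K1}\\
\int_0^\infty e^{-x\cosh\nu}K_{ir}(x)\,dx&=\frac{\pi\sin r\nu}{\sinh\nu\,\sinh\pi r}.\label{eq:K2}
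\end{align}

Given $(j,E)$ with $E\ge|j|$ and an arbitrary pair $(j',E')$, write $a,b=(E\pm j)/2$ and $a',b'=(E'\pm j')/2$, and define
\begin{equation*}
k_\ell:=\cos\lp4\pi\sqrt{aa'}/\ell\rp\cos\lp4\pi\sqrt{bb'}/\ell\rp\qquad(\ell\ge1).
\end{equation*}
This is an entire function of $E'$. For fixed $j'$ and $E'$ in a compact set, we have
\begin{equation}\label{eq:kbound}
\partial_{E'}k_\ell\ll E\ell^{-2}e^{C\sqrt E/\ell}
\end{equation}
with a constant $C$.
The next lemma is a convergent version of the expansions in \cite{MW10,KM15}. As usual, $S(j,j';\ell)$ is the Kloosterman sum, for which the trivial bound $\ell$ will suffice.

\begin{lemma}\label{lemma:Poincare}
Let $j'\in\Zb$ and let $g\in L^1(\Rb)$ have compact support. Set
\begin{equation*}
f(\tau):=\sqrt v\,\ebf(j'u)\int g(E')\,\partial_{E'}e^{-2\pi vE'}dE',\qquad P(\tau):=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}f(\gamma\tau).
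\end{equation*}
The series converges absolutely, and $P-f$ is bounded for $v\ge\frac12$. For $j\in\Zb$, the $j$-th Fourier coefficient of $P-f$ is
\begin{equation}\label{eq:rho}
\sqrt v\int_{|j|}^\infty\frac{\rho_j(E)e^{-2\pi vE}\,dE}{\sqrt{E^2-j^2}},\quad
\rho_j(E):=\sum_{\ell\ge1}\frac{2S(j,j';\ell)}{\ell}\int g\,\partial_{E'}k_\ell\,dE'.
\end{equation}
\end{lemma}

\begin{proof}
We have $f\ll v^{3/2}$ for $v\le2$, so the first two claims follow by comparison with the Eisenstein series at $s=\frac32$.
If $\gamma$ has bottom row $(\ell,d)$ with $\ell\ge1$, then $\gamma\tau\equiv\bar d/\ell-1/(\ell^2z)\bmod1$, where $z:=\tau+d/\ell=x+iv$ and $d\bar d\equiv1\bmod\ell$.
We apply the Gaussian integral
\begin{equation*}
(-iz)^{-1/2}\ebf(-w/z)=\sqrt2\int_0^\infty\ebf(az)\cos(4\pi\sqrt{aw})\frac{da}{\sqrt a}\qquad(w\in\Rb)
\end{equation*}
with $w=a'/\ell^2$, and its complex conjugate with $w=b'/\ell^2$. It follows that the value of $\sqrt v\,\ebf(j'u)e^{-2\pi vE'}$ at $\gamma\tau$ is
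\begin{equation*}
\frac{2\sqrt v}{\ell}\,\ebf(j'\bar d/\ell)\int_\Rb\ebf(Jx)\int_{|J|}^\infty\frac{k_\ell\,e^{-2\pi vE}\,dE}{\sqrt{E^2-J^2}}\,dJ,
\end{equation*}
with $J$ in place of $j$ in $k_\ell$.
After applying $\partial_{E'}$, this function is $O(|x|^{-3})$, and the inner integral is continuous and integrable in $J$ by \eqref{eq:kbound}.
So the inner integral gives the Fourier transform in $x$ at every point.
Unfolding the sum over each class $d\bmod\ell$ and integrating against $g$ yields \eqref{eq:rho}.
\end{proof}

\section{Deformations of Spectra}\label{sec:deform}
In this section, we move the spinning primaries of a dense spectrum in the direction of a Maass cusp form. Throughout, the spins $j$ and $j'$ are non-zero.

\subsection{Cuspidal Completions}
We parametrize the energies $E\ge|j|$ by the \emph{rapidity} $\nu\ge0$, where $E=|j|\cosh\nu$.
For a family $R=(R_j)_{j\ne0}$ of real functions on $[0,\infty)$, define
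\begin{equation}\label{eq:Phi}
\Phi[R](\tau):=-\sqrt v\sum_{j\ne0}\ebf(ju)\int_0^\infty R_j(\nu)\,\partial_\nu e^{-2\pi v|j|\cosh\nu}\,d\nu.
\end{equation}
Here $\sqrt v\,\ebf(ju)e^{-2\pi v|j|\cosh\nu}$ is the Gaussian of a Siegel theta function of signature $(1,1)$, and $\nu$ is the coordinate on its symmetric space.
Weighted integrals of this Gaussian over segments are the device by which Li and Roehrig \cite{LR23} construct mock Maass forms.
For us, $R_j(\nu)$ counts the terms of spin $j$ and rapidity at most $\nu$.

Let $0<\varepsilon<1$. For each $j$ and each integer $p\ge0$, we divide $[p,p+1]$ into $\lceil(|j|\cosh(p+1))^{10}/\varepsilon\rceil$ equal intervals $I$, the \emph{cells} of spin $j$, and set $E_I:=|j|\cosh(p+1)$. Then
\begin{equation}\label{eq:cell}
\tfrac12\varepsilon E_I^{-10}\le|I|\le\varepsilon E_I^{-10},\qquad E\le E_I\le eE\ \text{ on }I.
\end{equation}
An integral of $R$ over a cell of spin $j$ means the integral of $R_j$. Let $\Bc$ be the Banach space with the norm
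\begin{equation*}
\|R\|:=\sum_IE_I^{-3}\int_I|R|\,d\nu,
\end{equation*}
which does not depend on $\varepsilon$.
For $R\in\Bc$ the function $\Phi[R]$ is continuous, and $\Phi[R](\tau)\ll\|R\|$ locally uniformly. Hence
\begin{equation*}
\Mc:=\{R\in\Bc:\Phi[R]\text{ is $\Gamma$-invariant}\}
\end{equation*}
is a closed subspace. Let $\Bc_0\subset\Bc$ consist of the elements with integral zero over every cell.
The following completion result is in essence Kuznetsov's formula \cite{Ku80} for rough test functions.

\begin{prop}\label{prop:complete}
There is a linear map $\Psi:\Bc_0\to\Bc$ of norm $O(\varepsilon^{1/3})$ such that $G+\Psi G\in\Mc$ for all $G\in\Bc_0$. It commutes with $j\mapsto-j$.
\end{prop}

\begin{proof}
It suffices to treat $G$ supported in one cell $I$, of spin $j'$, and then to sum over the cells. Write $\|G\|_1:=\int_I|G|\,d\nu$.
The function $f=\Phi[G]$ is as in Lemma \ref{lemma:Poincare}, with $g(|j'|\cosh\nu')=-G(\nu')$. Its Poincar\'e series $P$ is bounded, and we will show that the cuspidal projection of $P$ has the form $\Phi[G+\Psi G]$.

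Up to order, $\sqrt{a'}$ and $\sqrt{b'}$ are $\sqrt{|j'|}\cosh(\nu'/2)$ and $\sqrt{|j'|}\sinh(\nu'/2)$.
So the arguments of the cosines in $k_\ell$ and their first two derivatives in $\nu'$ are $O(\sqrt{EE_I}/\ell)$ on $I$.
Using $|\sin x|\le|x|$, we obtain $\partial_{\nu'}^2k_\ell\ll EE_I/\ell^2$.
Since $G$ has integral zero, this gives
\begin{equation*}
\rho_j(E)=-\sum_{\ell\ge1}\frac{2S(j,j';\ell)}\ell\int_IG\,\partial_{\nu'}k_\ell\,d\nu'\ll E\,|I|E_I\|G\|_1.
\end{equation*}
The function $A_j(\nu):=\int_0^\nu\rho_j(|j|\cosh\sigma)\,d\sigma$ satisfies the same bound, and therefore
\begin{equation}\label{eq:A}
\|A\|\ll|I|E_I\|G\|_1.
\end{equation}
By \eqref{eq:rho} and integration by parts, $P$ and $\Phi[G+A]$ have the same non-constant Fourier coefficients.

Next, let $\hat G(r):=\int_0^\infty G(\nu)\sin(r\nu)\,d\nu$. Unfolding $P$ and applying \eqref{eq:Eis} and \eqref{eq:K2}, we find
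\begin{equation*}
\langle P,\Ec_r\rangle=\frac{2\pi d_r(j')\hat G(r)}{\zeta^*(1-2ir)\sinh\pi r}.
\end{equation*}
Hence the $j$-th Fourier coefficient of the continuous part of $P$ is
\begin{equation}\label{eq:cont}
2\sqrt v\int_0^\infty\mu(r)d_r(j)d_r(j')\hat G(r)\,rK_{ir}(2\pi|j|v)\,dr,
\end{equation}
where
\begin{equation*}
\mu(r):=\frac{\coth\pi r}{r|\zeta(1+2ir)|^2}\ll(1+r)^{-5/6}.
\end{equation*}
The bound follows from the pole of $\zeta$ and the classical estimate $1/\zeta(1+it)\ll\log t$ for $t\ge2$.
As $|\hat G(r)|\le\min(1,r|I|)\|G\|_1$, we get $\|\mu\hat G\|_{L^2}\ll|I|^{1/3}\|G\|_1$.
Define $B_j\in L^2(0,\infty)$ by its sine transform $\hat B_j:=\pi\mu\,d_r(j)d_r(j')\hat G$.
Plancherel's formula, the bound $d_r(j)\ll|j|^{1/3}$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:B}
\|B\|\ll\sum_{j\ne0}|j|^{-3}\|B_j\|_{L^2}\ll(|I|E_I)^{1/3}\|G\|_1.
\end{equation}
By \eqref{eq:K1}, the sine transform of $-\partial_\nu e^{-x\cosh\nu}$ is $rK_{ir}(x)$. So \eqref{eq:cont} is the $j$-th Fourier coefficient of $\Phi[B]$.

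We set $\Psi G:=A-B$. Then $\Phi[G+\Psi G]$ and the cuspidal projection of $P$ have the same Fourier coefficients, both constant terms being zero. Thus $G+\Psi G\in\Mc$.
Since $|I|E_I\le\varepsilon E_I^{-9}$, the estimates \eqref{eq:A} and \eqref{eq:B} give $\|\Psi G\|\ll\varepsilon^{1/3}E_I^{-3}\|G\|_1=\varepsilon^{1/3}\|G\|$.
Finally, all formulas are unchanged under $(j,j')\mapsto(-j,-j')$.
\end{proof}

\subsection{Moving the Primaries}
A primary $(h,\hb)$ has energy $h+\hb-2\xi$.
We call a spectrum \emph{$\delta$-dense} if for all $j\ne0$ and $E\ge|j|$ it has a primary of spin $j$ with energy in $[E,E+\delta E^{-50}]$.

\begin{thm}\label{thm:deform}
There is an absolute constant $\delta>0$ with the following property.
Every $\delta$-dense spectrum $n_0$ lies in a family $(n_t)_{|t|\le t_0}$, $t_0>0$, of pairwise distinct spectra.
They arise by continuously varying the dimensions of primaries of non-zero spin, whose twist stays larger than $(c-1)/12$.
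If $n_0$ is parity invariant, then so is every $n_t$.
\end{thm}

\begin{proof}
Fix an even Hecke--Maass cusp form $\sqrt v\sum_j\lambda(|j|)K_{ir}(2\pi|j|v)\ebf(ju)$ with $\lambda(1)=1$. Its coefficients are real and $O(\sqrt{|j|})$.
By \eqref{eq:K1}, it equals $\Phi[M]$ with
\begin{equation*}
M_j(\nu):=\lambda(|j|)\sin(r\nu)/r,
\end{equation*}
so $M\in\Mc$. We take $\varepsilon$ so small that $\|\Psi\|\le\frac14$. One more smallness condition, depending only on $M$, is imposed below.

Let $N_I:=\lceil E_I^{13}\rceil$, and cut the middle third of each cell $I$ into $2N_I$ equal pieces. By \eqref{eq:cell} they have length $\sigma\ge\varepsilon E_I^{-23}/24$, and on each of them the energy increases by at least $\sigma^2/2$.
If $\delta$ is a sufficiently small multiple of $\varepsilon^2$, each piece therefore contains the rapidity of a primary of the spin of $I$.
So we can choose $N_I$ such primaries with distinct rapidities $\nu_{I,k}$ in the middle third of $I$. If $n_0$ is parity invariant, we make the same choice for $j$ and $-j$.

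For $\|R\|\le\varepsilon/12$, put $x_I:=-N_I^{-1}\int_IR\,d\nu$. Then $|x_I|\le E_I^{-10}\|R\|\le|I|/6$.
We move each $\nu_{I,k}$ to $\nu_{I,k}+x_I$, which lies in the interior of $I$. This changes the counting functions by the element $D(R)\in\Bc$ given on $I$ by
\begin{equation*}
D(R)(\nu):=\sum_{k=1}^{N_I}\lp\mathbf 1_{\nu\ge\nu_{I,k}+x_I}-\mathbf 1_{\nu\ge\nu_{I,k}}\rp.
\end{equation*}
From the definition we have $D(0)=0$ and
\begin{equation}\label{eq:D}
\int_ID(R)=\int_IR,\qquad\int_I|D(R)-D(R')|\le\int_I|R-R'|.
\end{equation}
So $G(R):=D(R)-R$ takes values in $\Bc_0$ and has Lipschitz constant at most $2$.
For $|t|\le t_0:=\varepsilon/(24\|M\|)$, the map
\begin{equation*}
R\mapsto tM+\Psi G(R)
\end{equation*}
sends the ball $\|R\|\le\varepsilon/12$ to itself and has Lipschitz constant at most $\frac12$. Let $R_t$ be its fixed point. By Proposition \ref{prop:complete},
\begin{equation*}
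D(R_t)=G(R_t)+R_t=G(R_t)+\Psi G(R_t)+tM\in\Mc.
\end{equation*}
Let $n_t$ be the result of moving the chosen primaries according to $R_t$. The energies change by bounded factors, so the series $Z_t$ converges absolutely. By \eqref{eq:Phi},
\begin{equation*}
\sqrt v|\eta|^2(Z_t-Z_0)=\Phi[D(R_t)].
\end{equation*}
Hence $Z_t$ is $\Gamma$-invariant, and $n_t$ is a spectrum. In the parity invariant case, $R_t$ is symmetric in $j$ by uniqueness of the fixed point.

The fixed point equation also gives $\|R_t-R_{t'}\|\le2|t-t'|\|M\|$, which proves continuity, and
\begin{equation}\label{eq:lin}
\|R_t-R_{t'}-(t-t')M\|\le4\|\Psi\|\,\|M\|\,|t-t'|.
\end{equation}
For small $\varepsilon$ there is a union $J=[0,\beta]\subset[0,1]$ of cells of spin $1$ such that $\int_JM=(1-\cos r\beta)/r^2$ is at least a positive constant independent of $\varepsilon$.
If $\varepsilon$ is small enough, then \eqref{eq:D} and \eqref{eq:lin} show that $t\mapsto\int_JD(R_t)=\int_JR_t$ is injective. So the $n_t$ are pairwise distinct.
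\end{proof}

Theorem \ref{thm:deform-intro} now follows from the next example.

\begin{exmp}\label{ex:narain}
For any $0<\delta<1$, we construct a $\delta$-dense, parity invariant Narain theory with $c=261$.
Recall that a Narain theory is given by an even unimodular lattice $\Lambda$ of signature $(c,c)$ and an orthogonal splitting of $\Lambda\otimes\Rb$ into definite subspaces, which writes the quadratic form as $h-\hb$. It is unitary and compact, and
\begin{equation*}
|\eta|^2Z=\prod_{k\ge1}|1-q^k|^{-2(c-1)}\sum_{\lambda\in\Lambda}q^{h(\lambda)-\xi}\,\overline q^{\,\hb(\lambda)-\xi}.
\end{equation*}
All coefficients of the product are positive. So for integers $k,l\ge0$ there is a primary at $(h(\lambda)+k,\hb(\lambda)+l)$, provided that both entries exceed $1$.

Let $K$ be a totally real field of degree $d=52$, with ring of integers $\Oc$ and embeddings $\sigma_1,\dots,\sigma_d$. Choose $\kappa\in\Oc$ with $\sigma_1(\kappa)<0$ and $\sigma_i(\kappa)>0$ for $i\ge2$.
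On $L:=\Oc^5$, put $\alpha(x):=x_1^2+\dots+x_5^2$ and
\begin{equation*}
Q(x):=\operatorname{Tr}(\kappa\alpha(x))=Q^+(x)-Q^-(x),\qquad Q^-(x):=-\sigma_1(\kappa\alpha(x)).
\end{equation*}
The lattice $\{(x,y)\in L^*\times L^*:x-y\in L\}$ with the form $Q(x)-Q(y)$ is even and unimodular of signature $(5d,5d)$.
Let $\Lambda$ be its sum with the hyperbolic plane $\Zb^2$, with form $w_1w_2$. For a radius $\varrho\ge1$, set
\begin{align*}
h&:=Q^+(x)+Q^-(y)+(w_1/\varrho+w_2\varrho)^2/4,\\
\hb&:=Q^-(x)+Q^+(y)+(w_1/\varrho-w_2\varrho)^2/4.
\end{align*}
This theory has $c=5d+1=261$. It is parity invariant, by means of $(x,y,w_1,w_2)\mapsto(y,x,w_1,-w_2)$, so we only need to consider $E\ge j\ge1$.

Write $\xi+(E-j)/2=T+l$ with $1\le T<2$ and an integer $l\ge1$. It suffices to find $\lambda\in\Lambda$ with
\begin{equation}\label{eq:goal}
T\le\hb(\lambda)\le T+\tfrac12\delta E^{-50},\qquad h(\lambda)\le\max(\hb(\lambda),E/2).
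\end{equation}
Indeed, then $h(\lambda)\le\hb(\lambda)+l+j$, and $(\hb(\lambda)+l+j,\hb(\lambda)+l)$ is a primary of the required spin and energy.

By \cite{HKK78}, a totally positive definite form of rank at least $5$ over $\Oc$ represents every totally positive integer of sufficiently large norm that it represents locally.
The form $\alpha$ represents all local integers at the odd primes. At the primes above $2$ it is isotropic, so it represents all multiples of some power of $2$.
Hence there is an integer $N\ge1$ such that all totally positive elements of $N\Oc$ are values of $\alpha$.
Moreover, every box in $\Rb^d$ with sides parallel to the axes and sufficiently large volume meets $N\Oc$. This is because, by Dirichlet's unit theorem, multiplication by a unit makes its sides comparable.
The box
\begin{equation*}
T\le-\sigma_1(\kappa\alpha)\le T+\tfrac12\delta E^{-50},\qquad\frac E{4d}\le\sigma_i(\kappa\alpha)\le\frac E{2d}\quad(i\ge2)
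\end{equation*}
has volume $\gg\delta E$. So there is an $E_0$, independent of $\varrho$, such that a vector $(x,0,0,0)$ satisfies \eqref{eq:goal} whenever $E\ge E_0$.
For $E<E_0$ we use the vectors $(0,0,w_1,0)$. They have $h=\hb=w_1^2/(4\varrho^2)$, and these numbers have gaps $O(1/\varrho)$ in $[1,3]$. Thus \eqref{eq:goal} can always be satisfied once $\varrho$ is large.
\end{exmp}

\section{Determinacy}\label{sec:det}
In this section, we study a discrete modular function $F$ for which one coefficient $F_j$ is a finite sum. We treat its polar terms, then its Eisenstein part, and finally the rational case.

\begin{prop}\label{prop:polar}
Suppose that $F_j$ is a finite sum. If $j\ne0$, then $F$ has no polar terms. If $j=0$ and $m(a,b)=m(b,a)$ for all $a,b$, then $F$ has no mixed terms.
\end{prop}

\begin{proof}
\emph{Step 1: a bound in a sector.}
Fix $0<\alpha<\pi/2$. Let $X\subset\Hb\times\Hb$ be the set of pairs $(\tau,\tau')$ whose hyperbolic distance is at most that of $ie^{i\alpha}$ and $ie^{-i\alpha}$.
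As in \cite{KP21}, we regard $F$ as a function of two variables, replacing $\overline\tau$ by $\overline{\tau'}$ and $v$ by $y:=(\tau-\overline{\tau'})/2i$ in \eqref{eq:F}. By the identity theorem, it is invariant under the diagonal action of $\Gamma$.

On $X$ we have $\Im\tau'\asymp|y|\asymp v=\Im\tau$. Since $a,b\ge-\xi$, there are constants $\kappa,E_*>0$ such that
\begin{equation*}
|\ebf(a\tau-b\overline{\tau'})|\le e^{-\kappa v(a+b-E_*)}\quad\text{on }X.
\end{equation*}
Let $\Sc$ be any finite set of polar terms that contains those of energy at most $E_*$. The terms outside $\Sc$ then sum to $O(\sqrt v)$ on $X$ for $v\ge\frac12$.

For $(a',b')\in\Sc$, of spin $j'$ and energy $E'<|j'|$, we apply Lemma \ref{lemma:Poincare} with $g=-\mathbf 1_{[E',|j'|]}$, that is, to
\begin{equation*}
f=\sqrt v\,\ebf(j'u)\lp e^{-2\pi vE'}-e^{-2\pi v|j'|}\rp.
\end{equation*}
In two variables, $f$ is still $O(v^{3/2})$ on $X$ for $v\le2$. So its Poincar\'e series $P_{a',b'}$ converges on $X$ and differs from $f$ by $O(1)$ for $v\ge\frac12$.
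It follows that $F-\sum_\Sc m(a',b')P_{a',b'}$ is $O(\sqrt v)$ for $v\ge\frac12$. By invariance, it is $O(v^{1/2}+v^{-1/2})$ on all of $X$.

Now take $(\tau,\tau')=(x+iy,x+i\overline y)$ with $|\arg y|\le\alpha$, and integrate against $\ebf(-jx)$ over $0\le x\le1$. Formula \eqref{eq:rho} extends holomorphically from $v$ to $y$.
Let $\rho(E)$ be the sum over $\Sc$ of $m(a',b')$ times the corresponding $\rho_j(E)$. As $F_j$ is a finite sum, we conclude that
\begin{equation}\label{eq:L}
\mathcal L(y):=\int_{|j|}^\infty\frac{\rho(E)e^{-2\pi yE}\,dE}{\sqrt{E^2-j^2}}\ll1+|y|^{-1}\qquad(|\arg y|\le\alpha).
\end{equation}
For $|y|\ge1$ this bound follows directly from \eqref{eq:kbound}.

\emph{Step 2: analytic continuation.}
Put $s:=\sqrt{2E}$. For large real $z$, the formula $e^{-zs}=\frac z{2\pi}\int_0^\infty e^{-z^2/(4\pi y)-\pi ys^2}y^{-3/2}dy$ gives
\begin{equation*}
W(z):=\int_{|j|}^\infty\frac{\rho(E)e^{-zs}\,dE}{\sqrt{E^2-j^2}}=\frac z{2\pi}\int_0^\infty e^{-z^2/(4\pi y)}\mathcal L(y)\frac{dy}{y^{3/2}}.
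\end{equation*}
By \eqref{eq:L}, we may rotate the last path through any angle in $[-\alpha,\alpha]$. Therefore $W$ extends holomorphically to the sector $|\arg z|<\pi/4+\alpha/2$.

\emph{Step 3: the singularities.}
For a term $(a',b')$, let $A=\pm\sqrt{-a'}$ and $B=\pm\sqrt{-b'}$. We call the numbers $2\pi(A+B)$ its \emph{exponents}.
The function $p:=\sqrt a+\sqrt b=s+O(s^{-3})$ is holomorphic and non-zero for $|s|^2>2|j|$, and $\sqrt a-\sqrt b=j/p$. Hence
\begin{equation}\label{eq:kexp}
k_\ell=\frac14\sum_{\pm,\pm}\exp\lp\frac{2\pi(A+B)p}\ell+\frac{2\pi(A-B)j}{\ell p}\rp.
\end{equation}

Suppose that the claim is false. Then some term of $F$ has an exponent with positive real part, which is non-real if $j=0$.
Only finitely many terms have an exponent on the open ray through it.
Indeed, a positive real exponent forces $a',b'\le0$. For a non-real one, one of $A,B$ is real and bounded by $\sqrt\xi$, the other is imaginary, and the ray fixes their ratio.
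Let $\omega$ be the exponent of largest modulus on this ray. We choose $\alpha$ so that $\omega$ lies in the sector of Step 2, and $\Sc$ so that it contains these finitely many terms.

By \eqref{eq:kbound}, the moduli $\ell>\ell_0$ contribute to $W$ a function that is holomorphic for $\Re z>\frac12\Re\omega$, if $\ell_0$ is large. Fix $s_0>\sqrt{2|j|}$. The range $s\le s_0$ of the remaining part contributes an entire function.
By \eqref{eq:kexp}, what is left is a finite sum of integrals
\begin{equation}\label{eq:piece}
\int_{s_0}^\infty e^{-(z-\omega'/\ell)s}\phi(s)\,ds,\qquad\phi(s)=\sum_{k\ge1}\phi_ks^{-k}\quad(|s|\ge s_0).
\end{equation}
Here $\omega'$ is an exponent of a term in $\Sc$, or it comes from the subtracted term of energy $|j'|$ and is purely imaginary.
Rotating the path continues \eqref{eq:piece} along any curve avoiding $\omega'/\ell$. A loop around this point changes it by the integral over $|s|=s_0$, which is
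\begin{equation*}
\pm2\pi i\sum_{k\ge1}\phi_k\frac{(\omega'/\ell-z)^{k-1}}{(k-1)!}.
\end{equation*}
Since $W$ is holomorphic at $\omega$, the functions $\phi$ with $\omega'/\ell=\omega$ must add up to zero. By maximality of $|\omega|$, they all have $\ell=1$. After cancelling a common factor, we obtain
\begin{equation*}
\sum_{2\pi(A+B)=\omega}m(a',b')\exp\lp2\pi(A-B)j/p\rp=0
\end{equation*}
for all large $p$.
If $j\ne0$, different terms give different values of $A-B$, and the exponentials are linearly independent.
If $j=0$, the sum is $m(a',b')+m(b',a')=2m(a',b')$ for one mixed term.
In both cases we have a contradiction.
\end{proof}

\begin{prop}\label{prop:Eis}
Suppose that $F$ has no polar terms, and let $j\ne0$.
\begin{enumerate}[\upshape(1)]
\item If $F_j=0$, then $F_0=0$ and $F$ lies in the cuspidal subspace of $L^2(\Gamma\backslash\Hb)$. Its projection to each Laplace eigenspace has vanishing $j$-th Fourier coefficient.
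\item If $F_0=0$ and $F_j$ is a finite sum, then $F_j=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $m(0,0)=0$, so that $F$ decays exponentially at the cusp, and that $F_j(v)=\sum_km_ke^{-2\pi v|j|\cosh\nu_k}$ is a finite sum with distinct $\nu_k\ge0$.
For $\beta>0$, we pair $F$ with the Poincar\'e series of $v^{3/2}e^{-2\pi v|j|\cosh\beta}\ebf(ju)$, which is bounded.
Parseval's formula, unfolding and \eqref{eq:K2} give
\begin{equation}\label{eq:Parseval}
\sum_k\frac{m_k\sinh\beta}{\cosh\nu_k+\cosh\beta}
=\pi\sum_\varphi\frac{\langle F,\varphi\rangle\rho_\varphi(j)}{\sinh\pi r_\varphi}\sin(r_\varphi\beta)+\int_0^\infty w(r)\sin(r\beta)\,dr,
\end{equation}
where
\begin{equation*}
w(r):=\frac{\langle F,\Ec_r\rangle d_r(j)}{\zeta^*(1+2ir)\sinh\pi r}.
\end{equation*}
By the Cauchy--Schwarz inequality, the coefficients of the sum over $\varphi$ are absolutely summable and $w$ is integrable.
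As $\beta\to\infty$, the left side tends to $\sum m_k$ and the integral tends to $0$.
The sum over $\varphi$ is thus an almost periodic function with mean zero that has a limit. So it vanishes identically, and $\sum m_k=0$.

In case (2), $F$ is cuspidal and $w=0$. So the left side of \eqref{eq:Parseval} vanishes for all $\beta$, which forces all $m_k=0$.

In case (1), consider the Siegel theta function
\begin{equation*}
\theta(\tau):=\sqrt v\sum_{k,l\in\Zb}\ebf(klu)e^{-\pi v(k^2+l^2)},
\end{equation*}
a discrete modular function without polar terms.
For $F-m(0,0)\theta$, the relation $\sum m_k=0$ reads $2d_0(j)m(0,0)=0$. So $m(0,0)=0$, and \eqref{eq:Parseval} applies to $F$ itself.
Its left side is zero, so $w=0$, and $\langle F,\Ec_r\rangle=0$ for almost all $r$.
Hence the constant term $\sqrt vF_0(v)$ does not depend on $v$. It tends to $0$, so it vanishes. The last claim is the vanishing of the sum over $\varphi$.
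\end{proof}

For rational spectra we use the theorem of Serre and Stark \cite{SS77}, as Kiritsis \cite{Ki89} did for $c=1$.
It implies that every holomorphic modular form of weight $\frac12$ on a congruence subgroup is a linear combination of series $\sum_{k\in\Zb}\psi(k)q^{tk^2}$, with $\psi$ periodic and $t\in\Qb_{>0}$.

\begin{prop}\label{prop:rational}
Suppose that $F=\sqrt v\sum_if_i\overline{g_i}$ is a finite sum, where $f_i,g_i$ are weakly holomorphic modular forms of weight $\frac12$ on a congruence subgroup.
If $F$ has no mixed terms, then it has no polar terms. If moreover $F_0=0$, then $F=0$.
\end{prop}

\begin{proof}
We may assume that the $f_i$ are linearly independent, and likewise the $g_i$. By the invariance of $F$, both spans are then stable under $\Mp_2(\Zb)$.
For $b<0$, the coefficient of $\overline q^{\,b}$ in $F/\sqrt v$ is a combination of the $f_i$ without positive exponents, hence an entire function of $\tau$.
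It must vanish, because the automorphy factor of weight $\frac12$ has a branch point.
So the $g_i$ have no negative exponents, and by symmetry neither do the $f_i$. This proves the first claim. As the spans are stable, all $f_i$ and $g_i$ are holomorphic at every cusp.

For a square-free integer $t\ge1$, let $\Tc_t$ be the space of series $\sum_{x\in\Qb}\phi(x)q^{tx^2}$, where $\phi$ is even, supported on a lattice and periodic.
By Poisson summation, each $\Tc_t$ is stable under $\Mp_2(\Zb)$. The sum of these spaces is direct, and it contains the $f_i$ and $g_i$ by \cite{SS77}.
Therefore $F$ is a finite sum of $\Gamma$-invariant functions
\begin{equation*}
F_{t,t'}=\sqrt v\sum_{x\in\Qb^2}\phi(x)\,\ebf(tx_1^2\tau-t'x_2^2\overline\tau).
\end{equation*}
Here $\phi$ is periodic, supported on a lattice, even in each variable, and determined by $F_{t,t'}$.

Suppose that $\phi\ne0$. Let $\Lambda$ be the lattice generated by its support, and $\Lambda^*$ the dual lattice for $Q(x):=tx_1^2-t'x_2^2$.
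Invariance under $\tau\mapsto\tau+1$ shows that $Q$ is integral on the support of $\phi$.
Invariance under $\tau\mapsto-1/\tau$ shows that $\phi$ equals its finite Fourier transform, which is periodic under $\Lambda^*$. Hence $\Lambda^*\subset\Lambda$.

If $t\ne t'$, let $p$ be a prime that ramifies in $\Qb(\sqrt{tt'})$. Over $\Qb_p$, the form $Q$ is $t$ times the norm form of a ramified quadratic extension, with different $\df$.
The set $\af:=\{x:Q(x)\in\Zb_p\}$ is a fractional ideal, so it contains $\Lambda_p$. Thus $\af^*\subset\Lambda_p^*\subset\Lambda_p\subset\af$.
But $\af^*=(t\overline\af\df)^{-1}$ contains $\df^{-1}\af$, which is larger than $\af$. This contradiction shows that only $t=t'$ occurs.

For $j\ne0$, the equation $t(x_1-x_2)(x_1+x_2)=j$ has finitely many solutions in any lattice in $\Qb^2$. So $F_j$ is a finite sum, and $F_j=0$ by Proposition \ref{prop:Eis}(2).
\end{proof}

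\begin{proof}[Proof of Theorem \ref{thm:det-intro}]
Let $F=\sqrt v|\eta|^2(Z-Z')$, and replace it by its symmetrization if $j=0$. By Lemma \ref{lemma:coeff}, $F_j$ is a finite sum.

We claim that $F$ has no polar terms in any of the three cases. For $j\ne0$ this is Proposition \ref{prop:polar}. For $j=0$ that proposition excludes the mixed terms.
The other polar terms have negative energy. They are excluded by Lemma \ref{lemma:coeff} in case (2), and by Proposition \ref{prop:rational} in case (3).

By Lemma \ref{lemma:coeff}, the coefficients of $F$ are now exactly the values of $n-n'$, or of its symmetrization. This proves the claims about twists less than $(c-1)/12$, and it shows that $F_j=0$.
The rest of (1) follows from Proposition \ref{prop:Eis}(1).
In particular $F_0=0$ for every value of $j$, and (3) follows from Proposition \ref{prop:rational}.
\end{proof}

\end{document}
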